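\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathcal A}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\tx}{\widetilde x}
\newcommand{\tD}{\widetilde D}
\newcommand{\Sym}{\CC[u^{\pm1}]^W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}

\title[A short proof of the Oblomkov--Stokman theorem]
{A short proof of the Oblomkov--Stokman theorem on vector valued spherical functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short algebraic proof that the vector valued spherical functions on quantum Grassmannians are Macdonald--Koornwinder polynomials times an explicit ground state. The zonal case is not assumed.
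\end{abstract}
\maketitle

\section*{Introduction}

Etingof and Kirillov \cite{EK} realized the Macdonald polynomials of type $A$ as quotients of vector valued characters of $U_q(\mathfrak{gl}(n))$. Oblomkov and Stokman \cite{OS} found the counterpart for the symmetric pair $(\mathfrak{gl}(2n),\mathfrak{gl}(n)\times\mathfrak{gl}(n))$. Their spherical functions depend on two real and three integer parameters. The one of lowest degree, the ground state, restricts to an explicit product on the torus. The others restrict to this product times Macdonald--Koornwinder polynomials. Earlier special cases are the rank one case \cite{K2,NM,Koe}, the zonal case \cite{NDS,DS} and the case $q=1$ \cite{O}.

The proof in \cite{OS} obtains the branching rules by deforming the classical ones. It computes the ground state from the results of \cite{EK}, a further divisibility argument and calculations in $q$-exterior algebras. It then uses Schur orthogonality to reduce to the zonal theorem of \cite{NDS}. Meereboer \cite{Me} and Meereboer and Schl\"osser \cite{MS} have developed the reduction to the zonal case for other symmetric pairs and other modules. For zonal functions the general method is due to Letzter \cite{L2}. She recovers the radial part of a central element from its leading coefficient, which is expressed through a power series attached to a graded Verma module. Schl\"osser \cite{Sch} has recently extended this method to non-standard parameters, and has treated functions that transform under two different characters.

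The proof given here uses neither the zonal theorem, nor the Haar functional, nor the limit $q\to1$, nor Letzter's power series. It rests on two observations. First, two rank one computations show that a spherical function divided by the expected product is invariant under each simple reflection and has no poles belonging to simple roots. It is therefore a symmetric Laurent polynomial. This gives the restriction theorem and the ground state together. Second, one extreme coefficient of the radial part of the Casimir element is the same for all values of the three integer parameters. It must therefore cancel the poles that arise on conjugating by each of the ground states. Two ground states supply enough zeros to determine it, and the result is the coefficient of Koornwinder's operator.

Apart from standard facts on $U_q(\mathfrak{gl}(2n))$, we use only the relations of the coideal subalgebra and Koornwinder's difference equation. Several techniques are borrowed. The tensor products with shifted parameters in \S2.1 go back to \cite{NM,Koe}, see also \cite{St,OS}. The recursion that opens \S2.2 is that of \cite{EK}. Evaluating intertwiners on the highest weight vector is taken from \cite{OS}. The construction of intertwiners in \S3 is a quantum version of Kostant's branching law \cite{Kos}, and Verma modules are used in a similar way in \cite{Sch}. The rotation of words in \S5.1 is the standard way to obtain radial parts, see \cite{CM,Kir,OS}. The passage from one coefficient to the whole operator by Weyl group invariance is as in \cite{L2}.

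The paper is organized as follows. In \S1 we state the theorem, correcting a misprint in the parameters (Remark \ref{misprint}). The rank one computations are in \S2 and the branching rules in \S3. In \S4 we deduce the restriction theorem and the formula for the ground state. In \S5 we determine the radial part of the Casimir element and finish the proof.

\section{Formulation of the main result}

This section fixes the notation, lists the known facts that will be used, and states the theorem. Throughout, $n\ge1$, $0<q<1$ and
\[
Q=q^2,\qquad [s]=\frac{q^s-q^{-s}}{q-q^{-1}},\qquad (z;Q)_m=\prod_{i=0}^{m-1}(1-zQ^i).
\]
Let $\epsilon_1,\dots,\epsilon_{2n}$ be the standard orthonormal basis of $\ZZ^{2n}$. We put $\alpha_j=\epsilon_j-\epsilon_{j+1}$ and $j'=2n-j$. We regard $\ZZ^n$ as the span of $\epsilon_1,\dots,\epsilon_n$, and for $\nu\in\ZZ^n$ we write
\[
\nu^\natural=(\nu_1,\dots,\nu_n,-\nu_n,\dots,-\nu_1).
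\]

\subsection{Macdonald--Koornwinder polynomials}

The group $W=S_n\ltimes\{\pm1\}^n$ acts on $\ZZ^n$ and on $\CC[u^{\pm1}]=\CC[u_1^{\pm1},\dots,u_n^{\pm1}]$. It is generated by the transpositions $s_j:u_j\leftrightarrow u_{j+1}$ ($j<n$) and the inversion $s_n:u_n\mapsto u_n^{-1}$. We write $\nu\le\mu$ if $\nu_1+\dots+\nu_i\le\mu_1+\dots+\mu_i$ for all $i$. A Laurent polynomial has \emph{leading exponent} $\nu$ if $u^\nu$ occurs in it and all its other exponents are $<\nu$. Let $\Lambda^+\subset\ZZ^n$ be the set of partitions, and let $m_\mu$ ($\mu\in\Lambda^+$) be the orbit sums in $\Sym$.

For $\gamma\in\ZZ^n$ let $T^\gamma$ be the substitution $u_i\mapsto Q^{\gamma_i}u_i$. Given parameters $t_1,\dots,t_4,t$, put
\begin{equation}\label{RS}
\begin{split}
R&=\prod_{i=1}^4\Bigl(1-\frac{t_i}{u_1}\Bigr)\prod_{j=2}^n\Bigl(1-\frac{tu_j}{u_1}\Bigr)\Bigl(1-\frac{t}{u_1u_j}\Bigr),\\
S&=\Bigl(1-\frac1{u_1^2}\Bigr)\Bigl(1-\frac Q{u_1^2}\Bigr)\prod_{j=2}^n\Bigl(1-\frac{u_j}{u_1}\Bigr)\Bigl(1-\frac1{u_1u_j}\Bigr).
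\end{split}
\end{equation}
Koornwinder's operator is
\[
\DD=\sum_{\gamma\in\{\pm\epsilon_1,\dots,\pm\epsilon_n\}}\DD_\gamma\,(T^\gamma-1),\qquad \DD_{-w\epsilon_1}=w(R/S)\quad(w\in W).
\]
By \cite{K1}, $\DD$ acts triangularly on the $m_\mu$, and the Macdonald--Koornwinder polynomial
\[
P_\mu(u;t_1,\dots,t_4;Q,t)=m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu
\]
is an eigenfunction of $\DD$. Suppose that the diagonal entry of $\DD$ at $\mu$ differs from those at all $\nu<\mu$. Then $\DD$ has exactly one eigenfunction of this form. This characterizes $P_\mu$, and continues it rationally beyond the parameter range in which it is defined by orthogonality on the torus. We will see that the condition holds for all parameters that occur below.

\subsection{The quantized enveloping algebra}

The algebra $U=U_q(\mathfrak{gl}(2n))$ has generators $K_i^{\pm1}$ ($1\le i\le 2n$) and $x_j,y_j$ ($1\le j<2n$). Write $K^\lambda=\prod_iK_i^{\lambda_i}$ and $k_j=K^{\alpha_j}$. The $K_i$ commute,
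\[
K^\lambda x_jK^{-\lambda}=q^{(\lambda,\alpha_j)}x_j,\qquad
K^\lambda y_jK^{-\lambda}=q^{-(\lambda,\alpha_j)}y_j,\qquad
[x_i,y_j]=\delta_{ij}\frac{k_j-k_j^{-1}}{q-q^{-1}},
\]
and the $x_j$ and the $y_j$ each satisfy the $q$-Serre relations. The coproduct and $*$-structure are given by
\begin{gather*}
\Delta(x_j)=x_j\otimes1+k_j\otimes x_j,\qquad \Delta(y_j)=y_j\otimes k_j^{-1}+1\otimes y_j,\qquad\Delta(K_i)=K_i\otimes K_i,\\
x_j^*=q^{-1}y_jk_j,\qquad y_j^*=q^{-1}x_jk_j^{-1},\qquad K_i^*=K_i.
\end{gather*}

We use the following standard facts \cite{J,N}. The subalgebra $U^-$ generated by the $y_j$ is defined by the $q$-Serre relations, and the Verma module $M_\lambda$ is free over $U^-$ on its highest weight vector $v_\lambda$. For dominant $\lambda\in\ZZ^{2n}$ the vectors $y_j^{(\lambda,\alpha_j)+1}v_\lambda$ are killed by all $x_i$, and they generate the kernel of the map from $M_\lambda$ onto the simple module $L_\lambda$. The module $L_\lambda$ has a $*$-invariant scalar product.

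Finally, $U$ contains a central element of the form
\begin{equation}\label{casimir}
\Omega=\sum_{i=1}^{2n}q^{2n+1-2i}K_i^2+\sum_{1\le i<j\le 2n}K_iK_jY_{ij}X_{ij}.
\end{equation}
Here $Y_{ij}$ is a linear combination of the products of $y_i,\dots,y_{j-1}$ in their various orders, and $X_{ij}$ is a linear combination of the products of $x_i,\dots,x_{j-1}$. This is the Casimir element $\operatorname{tr}_q(L^+S(L^-))$ of \cite{FRT}, see also \cite{N}. We do not need the coefficients in $X_{ij}$ and $Y_{ij}$.

\subsection{The coideal subalgebras and their representations}

For $\sigma\in\mathbb R$ let $\AAA_\sigma\subset U$ be the subalgebra generated by the elements $C_i^{\pm1}$ and $b_j$, where
\[
C_i=K_iK_{2n+1-i},\qquad b_j=y_j+\tx_j-\delta_{jn}[\sigma]k_n^{-1},\qquad \tx_j=q^{-\delta_{jn}}x_{j'}k_j^{-1}.
\]
We write $b_n^\sigma$ when $\sigma$ matters. In the notation of \cite{OS}, $b_j=B_jC_{j+1}$. The $C_i=C_{2n+1-i}$ commute with each other, and they commute with $b_j$ up to the same powers of $q$ as with $y_j$. The remaining defining relations of $\AAA_\sigma$ are (\cite[\S7]{L1}, \cite[\S7]{Kolb})
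\begin{equation}\label{relations}
\begin{aligned}
b_ib_j-b_jb_i&=\delta_{i',j}\,\frac{C_{i+1}C_i^{-1}-C_iC_{i+1}^{-1}}{q-q^{-1}}&&(|i-j|\ge2),\\
b_i^2b_j-[2]b_ib_jb_i+b_jb_i^2&=\delta_{in}b_j&&(|i-j|=1).
\end{aligned}
\end{equation}

Let $\kappa\in\ZZ_{\ge0}$ and $\kappa_1\in\ZZ$. The $\AAA_\sigma$-module $V(\kappa,\kappa_1)_\sigma$ has a basis $r_\nu$, indexed by the $\nu\in\ZZ^n$ with $\sum_i\nu_i=0$ and all $\nu_i\ge-\kappa$. For $i\le n$ and $j<n$ the action is
\begin{equation}\label{module}
\begin{aligned}
C_ir_\nu&=q^{\nu_i}r_\nu,& b_n^\sigma r_\nu&=-[\sigma+2\kappa_1+\nu_n]\,r_\nu,\\
b_jr_\nu&=[\kappa+\nu_j]\,r_{\nu-\alpha_j},\qquad& b_{j'}r_\nu&=[\kappa+\nu_{j+1}]\,r_{\nu+\alpha_j}.
\end{aligned}
\end{equation}
The relations not involving $b_n$ hold because this is a $q$-symmetric power for $U_q(\mathfrak{gl}(n))$. Those involving $b_n$ reduce to $[s-1]-[2][s]+[s+1]=0$ and $[s]^2-[2][s][s+1]+[s+1]^2=1$. These are the modules of \cite[\S1.4]{OS}, written in the monomial basis. For $\kappa=0$ they are one-dimensional.

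\subsection{Vector valued spherical functions}

Fix $\sigma,\tau\in\mathbb R$ and $\vec\kappa=(\kappa_1,\kappa_2,\kappa)\in\ZZ\times\ZZ\times\ZZ_{\ge0}$. Put $V=V(\kappa,\kappa_1)_\tau$, and let $\chi$ be the character by which $\AAA_\sigma$ acts on $V(0,\kappa_2)_\sigma$. Thus $\chi(C_i)=1$, $\chi(b_j)=0$ for $j\ne n$, and $\chi(b_n^\sigma)=-[\sigma+2\kappa_2]$.

A \emph{vector valued spherical function} is a linear map $f:U\to V$ whose coordinates are sums of matrix coefficients of the $L_\lambda$, and which satisfies
\[
f(aXa')=\chi(a')\,af(X)\qquad(a\in\AAA_\tau,\ X\in U,\ a'\in\AAA_\sigma).
\]
Let $F$ be the space of these functions. The Peter--Weyl decomposition gives $F=\bigoplus_\lambda F_\lambda$ with
\[
F_\lambda\simeq\Hom_{\AAA_\tau}(L_\lambda,V)\otimes L_\lambda^\chi,\qquad
L_\lambda^\chi=\{v\in L_\lambda\mid av=\chi(a)v\text{ for all }a\in\AAA_\sigma\},
\]
where $\phi\otimes v$ corresponds to $f(X)=\phi(Xv)$.

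Let $\delta=(2n-1,\dots,1,0)$. The restriction of $f$ to the torus is defined by $f|_T(q^\xi)=f(K^{\xi-\delta})$ for $\xi\in\ZZ^{2n}$. Since $C_iv=v$, the vector $v$ is a sum of weight vectors $v[\nu^\natural]$ with $\nu\in\ZZ^n$. Hence
\begin{equation}\label{restriction}
f|_T=\sum_\nu q^{-(\delta,\nu^\natural)}u^\nu\,\phi(v[\nu^\natural]),\qquad u_i=q^{\xi_i-\xi_{2n+1-i}}.
\end{equation}
Each $\phi(v[\nu^\natural])$ is fixed by the $C_i$, so it is a multiple of $r_0$. We identify $\CC r_0$ with $\CC$ and regard $f|_T$ as an element of $\CC[u^{\pm1}]$.

It is thus enough to take $\xi\in\ZZ^n$. From now on we write $u=q^\xi$ and $H=K^{\xi-\delta}$, so that $f|_T=f(H)$. Put $\beta_j=\beta_{j'}=\alpha_j$ for $j<n$ and $\beta_n=2\epsilon_n$. With the monomial $c_j(u)=q^{(\xi-\delta,\alpha_j)}$ we have
\begin{equation}\label{conj}
y_jH=c_j\,Hy_j,\qquad \tx_jH=Qu^{-\beta_j}c_j\,H\tx_j .
\end{equation}

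To state the theorem, put $\kappa_0=\max(|\kappa_1|,|\kappa_2|)$ and $s_+=\max(s,0)$, and define
\[
\begin{array}{llll}
a_1=-q^{1+\sigma+\tau},& a_2=-q^{1-\sigma-\tau},& a_3=q^{1+\sigma-\tau},& a_4=q^{1-\sigma+\tau},\\[3pt]
\ell_1=(\kappa_1+\kappa_2)_+,\ \ &\ell_2=(-\kappa_1-\kappa_2)_+,\ \ &\ell_3=(\kappa_2-\kappa_1)_+,\ \ &\ell_4=(\kappa_1-\kappa_2)_+.
\end{array}
\]
Note that $a_1a_2=a_3a_4=Q$ and $\sum_i\ell_i=2\kappa_0$. Let
\begin{equation}\label{ground}
G(z)=z^{\kappa_0}\prod_{i=1}^4\Bigl(\frac{a_i}z;Q\Bigr)_{\ell_i},\qquad
\II=\prod_{i=1}^nG(u_i)\prod_{i<j}u_i^\kappa\Bigl(\frac{Qu_j}{u_i};Q\Bigr)_\kappa\Bigl(\frac Q{u_iu_j};Q\Bigr)_\kappa .
\end{equation}
The leading exponent of $\II$ is the partition $\theta$ with $\theta_i=\kappa_0+(n-i)\kappa$.

\begin{thm}[Oblomkov--Stokman]\label{main}
The space $F_\lambda$ is one-dimensional if $\lambda=(\mu+\theta)^\natural$ with $\mu\in\Lambda^+$, and is zero otherwise. Let $f_\mu$ span $F_{(\mu+\theta)^\natural}$.

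{\bf (i)} Restriction is a linear bijection $F\to f_0|_T\,\Sym$.

{\bf (ii)} The ground state $f_0|_T$ is a nonzero multiple of $\II$.

{\bf (iii)} The quotient $f_\mu|_T/f_0|_T$ is a nonzero multiple of
\[
P_\mu\bigl(u;a_1Q^{\ell_1},a_2Q^{\ell_2},a_3Q^{\ell_3},a_4Q^{\ell_4};Q,Q^{\kappa+1}\bigr).
\]
\end{thm}

\begin{rema}\label{misprint}
The main theorem of \cite{OS} is the case $|\kappa_2|\le\kappa_1$. The other ranges are indicated there in a remark. In that case the four parameters in {\bf (iii)} are
\[
-q^{\sigma+\tau+1+2(\kappa_1+\kappa_2)},\qquad -q^{-\sigma-\tau+1},\qquad q^{\sigma-\tau+1},\qquad q^{-\sigma+\tau+1+2(\kappa_1-\kappa_2)}.
\]
The arXiv version of \cite{OS} prints $\kappa_1\pm\kappa_2$ in place of $2(\kappa_1\pm\kappa_2)$. This is a misprint: the orthogonality weight in its own proof, the zonal weight times $|\II|^2$, has the parameters above. The two versions do differ. For $n=1$, $\sigma=\tau=0$ and $\kappa_1=\kappa_2=1$, the constant term of $P_1$ is $-(q+q^3)/(1+q^4)$ with the parameters above, and $-(q+q^3)/(1+q^2+q^4)$ with the printed ones.
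\end{rema}

The assertion on $F_\lambda$ and parts {\bf (i)} and {\bf (ii)} are proved in \S4, and part {\bf (iii)} in \S5.

\section{Rank one computations}

The factors of $\II$ that belong to the simple reflections are
\[
I_j=u_j^\kappa\,(Qu_{j+1}/u_j;Q)_\kappa\quad(j<n),\qquad I_n=G(u_n).
\]
In this section we prove the following result.

\begin{prop}\label{rankone}
For $f\in F$ and $1\le j\le n$, the quotient $f|_T/I_j$ is an $s_j$-invariant Laurent polynomial.
\end{prop}

By linearity we may take $f(X)=\phi(Xv)$ with $\phi\in\Hom_{\AAA_\tau}(L_\lambda,V)$ and $v\in L_\lambda^\chi$.

\subsection{The case $j=n$}

The elements $x_n,y_n,k_n^{\pm1}$ generate a copy of $U_q(\mathfrak{sl}(2))$. Its two-dimensional module $\CC^2$ has a basis $e_+,e_-$ such that $k_ne_\pm=q^{\pm1}e_\pm$ and $y_n+\tx_n$ interchanges $e_+$ and $e_-$. The identity $[\sigma\pm1]=q^{-1}[\sigma]\pm q^{\pm\sigma}$ gives
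\[
b_n^\sigma w_\pm^\sigma=-[\sigma\pm1]\,w_\pm^\sigma,\qquad w^\sigma_\pm=e_+\mp q^{\pm\sigma}e_- .
\]
A \emph{path} from $\sigma$ is a sequence $\underline\sigma=(\sigma_0,\dots,\sigma_N)$ with $\sigma_0=\sigma$ and steps $\varepsilon_p=\sigma_p-\sigma_{p-1}=\pm1$. We attach to it the vector
\[
w(\underline\sigma)=w_{\varepsilon_1}^{\sigma_0}\otimes\dots\otimes w_{\varepsilon_N}^{\sigma_{N-1}}\in(\CC^2)^{\otimes N}.
\]
Let $\langle\,,\rangle$ be the bilinear form for which the tensor products of the $e_\pm$ are orthonormal.

\begin{lem}\label{paths}
{\bf (i)} The operator $b_n^\sigma$ on $(\CC^2)^{\otimes N}$ is symmetric. The $w(\underline\sigma)$ form a basis of eigenvectors, with eigenvalues $-[\sigma_N]$.

{\bf (ii)} On the simple module of highest weight $N$ the eigenvalues of $b_n^\sigma$ are $-[\sigma+s]$, where $s=-N,-N+2,\dots,N$.
\end{lem}

\begin{proof}
We have $\Delta(b_n^\sigma)=b_n^\sigma\otimes k_n^{-1}+1\otimes(y_n+\tx_n)$. In particular, if $b_n^\sigma w=-[s]w$, then $b_n^\sigma(w\otimes w')=w\otimes b_n^sw'$. Since $w_+^s,w_-^s$ are independent for all real $s$, {\bf (i)} follows by induction on $N$.

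By {\bf (i)}, the eigenvalue $-[\sigma+s]$ has the same multiplicity in $(\CC^2)^{\otimes N}$ as the weight $s$. This module is the sum of the simple module of highest weight $N$ and of smaller ones. So {\bf (ii)} also follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rankone} for $j=n$]
Let $\phi_0$ be the $r_0$-coordinate of $\phi$. Then $f|_T=\phi_0(Hv)$ and
\[
b_n^\sigma v=-[\sigma+2\kappa_2]\,v,\qquad \phi_0\circ b_n^\tau=-[\tau+2\kappa_1]\,\phi_0 .
\]
The sum of the weight spaces of $L_\lambda$ with weights in $(\ZZ^n)^\natural$ contains $v$. It is a direct sum of simple $U_q(\mathfrak{sl}(2))$-modules that are stable under all $K_i$. The two equations hold on each summand, so we may treat one summand at a time.

A summand of highest weight $\nu^\natural$ is isomorphic to a direct summand of $(\CC^2)^{\otimes N}$ with $N=2\nu_n$. On it $H$ acts as a constant times
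\[
u_1^{\nu_1}\cdots u_{n-1}^{\nu_{n-1}}\,h^{\otimes N},\qquad h=u_n^{1/2}\operatorname{diag}(1,q/u_n).
\]
Extend $\phi_0$ by zero on a complementary submodule. By Lemma \ref{paths}{\bf (i)}, $\phi_0(h^{\otimes N}v)$ is a linear combination of the products
\begin{equation}\label{product}
\langle w(\underline\tau),h^{\otimes N}w(\underline\sigma)\rangle=\prod_{p=1}^Nu_n^{1/2}\bigl(1+\varepsilon_p\eta_p\,q^{1+\varepsilon_p\sigma_{p-1}+\eta_p\tau_{p-1}}u_n^{-1}\bigr).
\end{equation}
Here $\underline\sigma$ is a path from $\sigma$ to $\sigma+2\kappa_2$ with steps $\varepsilon_p$, and $\underline\tau$ is a path from $\tau$ to $\tau+2\kappa_1$ with steps $\eta_p$.

Write $\tau_p+\sigma_p=\tau+\sigma+2A_p$ and $\tau_p-\sigma_p=\tau-\sigma+2B_p$. The point $(A_p,B_p)$ walks in $\ZZ^2$ from $(0,0)$ to $(\kappa_1+\kappa_2,\kappa_1-\kappa_2)$, changing one coordinate by $\pm1$ at each step. The factor of a step in \eqref{product} is $u_n^{1/2}(1-c/u_n)$, where $c$ is given by the table
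\[
\begin{array}{c|cc}
&i\to i+1\quad&i+1\to i\\ \hline
A&a_1Q^i&(a_1Q^i)^{-1}=a_2Q^{-i-1}\\
B&a_4Q^i&(a_4Q^i)^{-1}=a_3Q^{-i-1}.
\end{array}
\]
Two opposite steps of one coordinate across the same interval together contribute $u_n+u_n^{-1}-c-c^{-1}$, which is $s_n$-invariant. After all such pairs are removed, each coordinate moves monotonically to its end value. These remaining steps contribute exactly $G(u_n)$.
\end{proof}

\subsection{The case $j<n$}

\begin{proof}[Proof of Proposition \ref{rankone} for $j<n$]
We have $b_j=y_j+\tx_j$, $\tx_jy_j=Qy_j\tx_j$ and $f(X\tx_j)=-f(Xy_j)$. With \eqref{conj} this gives
\[
b_jf(y_j^pH)=f(y_j^{p+1}H)+Q^pf(y_j^p\tx_jH)=\bigl(1-Q^{p+1}u_{j+1}/u_j\bigr)f(y_j^{p+1}H).
\]
Let $\psi$ be the $r_{-\kappa\alpha_j}$-coordinate of $\phi$. Since $b_j^\kappa r_0=[1][2]\cdots[\kappa]\,r_{-\kappa\alpha_j}$, iteration yields
\[
[1][2]\cdots[\kappa]\,f|_T=(Qu_{j+1}/u_j;Q)_\kappa\,\psi(y_j^\kappa Hv).
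\]
It remains to show that the Laurent polynomial $u_j^{-\kappa}\psi(y_j^\kappa Hv)$ is $s_j$-invariant. We use only the equations
\[
C_iv=v,\qquad b_jv=b_{j'}v=0,\qquad\psi\circ b_{j'}=0,
\]
the last of which is clear from \eqref{module}. We may therefore replace $L_\lambda$ by a simple summand for the subalgebra generated by the $K_i^{\pm1}$ and the two commuting copies of $U_q(\mathfrak{sl}(2))$ with indices $j$ and $j'$. We assume that $v\ne0$ in this summand.

Let $e$ be its highest weight vector. The nonzero vectors $e_{p,p'}=y_j^py_{j'}^{p'}e$ form a basis. Since $b_jv=b_{j'}v=0$, the part of $v$ with the least value of $p+p'$ is killed by $x_{j'}$ and $x_j$, so it is a multiple of $e$. As $C_iv=v$, it follows that $e$ has a weight $\nu^\natural$ and that $v=\sum_pv_pe_{p,p}$. Both copies of $U_q(\mathfrak{sl}(2))$ then have highest weight $m=\nu_j-\nu_{j+1}$. Thus $x_je_{p,p'}=[p][m+1-p]e_{p-1,p'}$, and similarly for $x_{j'}$.

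Put $\psi_p=\psi(e_{p+\kappa,p})$. For $0\le p<m-\kappa$, the equations $b_jv=0$ and $\psi(b_{j'}e_{p+\kappa+1,p})=0$ give
\[
v_p=-q^{2p+2-m}[p+1][m-p]\,v_{p+1},\qquad
\psi_{p+1}=-q^{2p-m}[p+\kappa+1][m-\kappa-p]\,\psi_p .
\]
Hence $Q^pv_p\psi_p$ is a constant times $g_p=\prod_{i=1}^\kappa[p+i][m-\kappa-p+i]$. Moreover $H$ acts on $e_{p,p}$ as a constant times $u^\nu(Qu_{j+1}/u_j)^p$. So $u_j^{-\kappa}\psi(y_j^\kappa Hv)$ is a multiple of
\[
u^{\nu}u_j^{-\kappa}\sum_{p=0}^{m-\kappa}g_p\,(u_{j+1}/u_j)^p .
\]
This is $s_j$-invariant because $g_p=g_{m-\kappa-p}$.
\end{proof}

\section{Branching rules}

In this section we bound the dimension of $F_\lambda$ and construct the functions $f_\mu$.

\begin{lem}\label{verma}
A $U$-module generated by a highest weight vector is generated by that vector over $\AAA_\tau$. If $\lambda=\nu^\natural$, the annihilator of $v_\lambda\in M_\lambda$ in $\AAA_\tau$ is the left ideal generated by the $C_i-1$.
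\end{lem}

\begin{proof}
For a sequence $J$ of indices let $y_J$ and $b_J$ be the corresponding products. If $v$ is a highest weight vector, then $b_Jv-y_Jv$ is a combination of vectors $y_{J'}v$ with $J'$ shorter than $J$. This proves the first claim.

Choose a set $\mathcal J$ of sequences such that the $y_J$ ($J\in\mathcal J$) form a basis of $U^-$. Then the $b_Jv_\lambda$ ($J\in\mathcal J$) form a basis of $M_\lambda$. By \eqref{relations}, the $b_j$ satisfy the defining relations of $U^-$ up to shorter words. So the $b_J$ ($J\in\mathcal J$) span $\AAA_\tau$ modulo the left ideal in question, and this ideal kills $v_\lambda$. The second claim follows.
\end{proof}

\begin{prop}\label{branching}
{\bf (i)} If $F_\lambda\ne0$, then $\lambda=\nu^\natural$ with $\nu\in\Lambda^+$, and $F_\lambda$ is spanned by a function whose restriction has leading exponent $\nu$.

{\bf (ii)} If $\nu\in\theta+\Lambda^+$, then $F_{\nu^\natural}\ne0$.
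\end{prop}

\begin{proof}
We have $C_i^*=C_i$, $b_n^*=b_n$, and $b_j^*=q^{-1}b_{j'}C_{j+1}C_j^{-1}$ for $j\neq n$. So the invariant scalar product gives an antilinear bijection
\begin{equation}\label{dual}
L_\lambda^\chi\simeq\Hom_{\AAA_\sigma}\bigl(L_\lambda,V(0,\kappa_2)_\sigma\bigr).
\end{equation}

{\bf (i)} By Lemma \ref{verma}, an intertwiner is determined by its value on $v_\lambda$. By \eqref{dual} and the orthogonality of weight spaces, a vector in $L_\lambda^\chi$ is therefore determined by its component of weight $\lambda$. Hence $\lambda=\nu^\natural$ and $\dim L_\lambda^\chi=1$. Then $\phi(v_\lambda)\in\CC r_0$ for each intertwiner $\phi:L_\lambda\to V$, so $\phi$ is unique up to a scalar as well. The claim on the leading exponent follows from \eqref{restriction}.

{\bf (ii)} Let $\lambda=\nu^\natural$. We construct a nonzero intertwiner $L_\lambda\to V(\kappa,\kappa_1)_\tau$ whenever $\nu_n\ge|\kappa_1|$ and $\nu_j-\nu_{j+1}\ge\kappa$ for all $j<n$. This suffices, since the same construction applies to the right side of \eqref{dual}.

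Lemma \ref{verma} gives an intertwiner $\phi:M_\lambda\to V$ with $\phi(v_\lambda)=r_0$. It also shows that the kernel of $M_\lambda\to L_\lambda$ is generated over $\AAA_\tau$ by the vectors $z_j=y_j^{(\lambda,\alpha_j)+1}v_\lambda$. So we have to show that $\phi(z_j)=0$ for all $j$.

Let $j<n$ and $m=\nu_j-\nu_{j+1}$. Then $C_jz_j=q^{-m-1}z_j$ and $C_{j+1}z_{j'}=q^{-m-1}z_{j'}$. Since $m\ge\kappa$, no $C_i$ has the eigenvalue $q^{-m-1}$ on $V$. Hence $\phi(z_j)=\phi(z_{j'})=0$.

The vector $(b_n^\tau)^pv_\lambda$ equals $y_n^pv_\lambda$ plus terms with lower powers of $y_n$. Hence $z_n=\pi(b_n^\tau)v_\lambda$ for a monic polynomial $\pi$ of degree $2\nu_n+1$. In $L_\lambda$, the vector $v_\lambda$ generates the simple $U_q(\mathfrak{sl}(2))$-module of dimension $2\nu_n+1$. There it is a cyclic vector for $b_n^\tau$ and is killed by $\pi(b_n^\tau)$. So $\pi$ is the characteristic polynomial of $b_n^\tau$ on that module. Since $|\kappa_1|\le\nu_n$, Lemma \ref{paths}{\bf (ii)} gives
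\[
\phi(z_n)=\pi(-[\tau+2\kappa_1])\,r_0=0.\qedhere
\]
\end{proof}

\section{The restriction theorem and the ground state}

We now pass from the simple reflections to the whole of $W$, and deduce all of Theorem \ref{main} except part {\bf (iii)}.

\begin{prop}\label{divisible}
If $f\in F$, then $f|_T/\II\in\Sym$.
\end{prop}

\begin{proof}
By inspection of \eqref{ground}, $\II/I_j$ is an $s_j$-invariant Laurent polynomial. By Proposition \ref{rankone}, the rational function
\begin{equation}\label{quotient}
\frac{f|_T}{\II}=\frac{f|_T/I_j}{\II/I_j}
\end{equation}
is invariant under every $s_j$, hence under $W$.

Its poles can lie only on irreducible hypersurfaces $u^\alpha=c$, where $\alpha$ is one of the roots $\epsilon_i$, $\epsilon_i\pm\epsilon_l$ ($i<l$) of type $B_n$. Suppose that there is a pole. Every root is $W$-conjugate to a simple one, so we may assume that $\alpha$ is the simple root of some $s_j$. But the numerator on the right of \eqref{quotient} is a Laurent polynomial, and the factors of the denominator belong to roots other than $\pm\alpha$. This is a contradiction.
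\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for {\bf (iii)}]
Let $0\ne f\in F_\lambda$. By Proposition \ref{branching}{\bf (i)}, $\lambda=\nu^\natural$ and $f|_T$ has leading exponent $\nu$. Then $f|_T/\II$ has leading exponent $\nu-\theta$, as one sees by expanding $u^\theta/\II$ in powers of $u_2/u_1,\dots,u_n/u_{n-1},1/u_n$. The quotient is $W$-invariant, so $\nu-\theta\in\Lambda^+$. With Proposition \ref{branching} this proves the assertion on $F_\lambda$. After normalizing $f_\mu$ we have
\begin{equation}\label{triangular}
p_\mu:=f_\mu|_T/\II=m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu .
\end{equation}
Thus $p_0=1$, which is {\bf (ii)}. The $p_\mu$ form a basis of $\Sym$, which gives {\bf (i)}.
\end{proof}

\section{The radial part of the Casimir element}

In this section we show that $\Omega$ acts on the $p_\mu$ through Koornwinder's operator.

\subsection{A coefficient that does not depend on $\vec\kappa$}

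For a word $X$ in the letters $y_j,\tx_j$ and for $f\in F$, put $f_X=f(HX)$. This is a Laurent polynomial in $u$ with values in $V$. Define the height of $\gamma\in\ZZ^n$ by $\hgt\gamma=\sum_i(2n+1-2i)\gamma_i$.

We say that $K^\lambda$ has \emph{shift} $\gamma\in\ZZ^n$ if it equals $K^{2\gamma}$ times a monomial in the $C_i$. Inserting such an element anywhere in $X$ replaces $f_X$ by a power of $q$ times $T^\gamma f_X$. Indeed, $K^{2\gamma}$ can be moved to the left end, and the $C_i$ to the right end, where they act trivially. The element $k_n^{-1}$ has shift $-\epsilon_n$, of height $-1$. The element $k_{j'}^{-1}k_j^{-1}$ has shift $-\beta_j$, of height $-2$. The element $k_{j'}k_j^{-1}=C_{j+1}C_j^{-1}$ has shift $0$.

Call an expression \emph{universal} if it is a polynomial in $[\sigma]$ and $[\tau]$ whose coefficients lie in $\CC(u)$ and do not depend on $\sigma,\tau,\vec\kappa$.

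\begin{lem}\label{radial}
For every word $X$ of length $l$ there is a finite expansion
\[
f_X=\sum_{\gamma\le0,\ \hgt\gamma\ge-l}A_{X,\gamma}\,T^\gamma(f|_T),\qquad A_{X,\gamma}\in\CC(u)\otimes V,
\]
valid for all $f\in F$, in which each $A_{X,\gamma}$ with $\hgt\gamma=-l$ is a universal multiple of $r_0$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Write $\equiv$ for equality up to a combination of the following terms, with coefficients in $\CC(u)$ that do not depend on $f,\sigma,\tau,\vec\kappa$:
\begin{itemize}
\item[(a)] $[\sigma]T^{-\epsilon_n}f_Y$ and $[\tau]T^{-\epsilon_n}f_Y$ with $Y$ of length $l-1$, and $T^{-\beta_j}f_Y$ with $Y$ of length $l-2$;
\item[(b)] $f_Y$, $\chi(b_j)f_Y$ and $b_jf_Y$ with $Y$ of length less than $l$.
\end{itemize}
By induction all these terms have expansions of the required form. Those in (b) contribute nothing in height $-l$. So it suffices to prove that $f_X\equiv0$.

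The two transformation rules for $f$, together with \eqref{conj}, and the relations of $U$ give
\begin{align*}
f_{Yy_j}+f_{Y\tx_j}&=\chi(b_j)f_Y+\delta_{jn}[\sigma]f(HYk_n^{-1}),\\
c_j\bigl(f_{y_jY}+Qu^{-\beta_j}f_{\tx_jY}\bigr)&=b_jf_Y+\delta_{jn}[\tau]f(Hk_n^{-1}Y),\\
q^{-(\alpha_i,\alpha_j)}\tx_jy_i-y_i\tx_j&=\delta_{i,j'}\,q^{-\delta_{jn}}\,\frac{k_{j'}k_j^{-1}-k_{j'}^{-1}k_j^{-1}}{q-q^{-1}} .
\end{align*}
For words of length $l$ we therefore have
\[
f_{Y\tx_j}\equiv-f_{Yy_j},\qquad
f_{y_jY}\equiv-Qu^{-\beta_j}f_{\tx_jY},\qquad
f_{Y\tx_jy_iY'}\equiv q^{(\alpha_i,\alpha_j)}f_{Yy_i\tx_jY'} .
\]
By the third and first rules, the rightmost letter $\tx_j$ of a word can be moved to the end and exchanged for $y_j$. So we may assume that $X=y_{j_1}\cdots y_{j_l}$.

For a word $y_jY$ in the letters $y_i$ alone, the second, third and first rules give $f_{y_jY}\equiv q^{e}u^{-\beta_j}f_{Yy_j}$ for some integer $e$. After $l$ such rotations we are back at $X$. Thus
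\[
\bigl(1-q^{e'}u^{-\beta_{j_1}-\dots-\beta_{j_l}}\bigr)f_X\equiv0
\]
for some integer $e'$. All $\beta_j$ have positive height, so the factor is nonzero and $f_X\equiv0$.
\end{proof}

\begin{cor}\label{operator}
There is a difference operator $D=\sum_{\gamma\le\epsilon_1}D_\gamma T^\gamma$, with finitely many nonzero $D_\gamma\in\CC(u)$, such that $f(H\Omega)=D(f|_T)$ for all $f\in F$ and such that $D_{-\epsilon_1}$ is universal.
\end{cor}

\begin{proof}
The element $K_i^2$ has shift $\omega_i$, where $\omega_i=\epsilon_i$ for $i\le n$ and $\omega_i=-\epsilon_{2n+1-i}$ for $i>n$. In both cases $\omega_i\le\epsilon_1$ and $\hgt\omega_i=2n+1-2i$.

Each $x_p$ is a constant times $\tx_{p'}k_pC_{p+1}C_p^{-1}$, and $K_iK_jk_i\cdots k_{j-1}=K_i^2$. By \eqref{casimir}, $\Omega$ is therefore a fixed linear combination of elements $K_i^2XC$. Here $X$ is a word of length $2(j-i)$ with $i\le j\le2n$, and $C$ is a monomial in the $C_p$. We have $f(HK_i^2XC)=T^{\omega_i}f_X$. Expand $f_X$ by Lemma \ref{radial} and take the $r_0$-coordinate. The resulting shifts $\omega_i+\gamma$ are $\le\epsilon_1$, and
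\[
\hgt(\omega_i+\gamma)\ge2n+1-2i-2(j-i)\ge1-2n=\hgt(-\epsilon_1).
\]
So $\omega_i+\gamma=-\epsilon_1$ forces $\hgt\gamma=-2(j-i)$, and such a term has a universal coefficient.
\end{proof}

\subsection{Identification with Koornwinder's operator}

Put $\tD=\II^{-1}\circ D\circ\II=\sum_\gamma\tD_\gamma T^\gamma$. Applying \eqref{casimir} to a highest weight vector gives
\begin{equation}\label{eigen}
\tD p_\mu=E_\mu p_\mu,\qquad E_\mu=\sum_{i=1}^n\bigl(Q^{\mu_i+\theta_i+n-i+\frac12}+Q^{-(\mu_i+\theta_i+n-i+\frac12)}\bigr).
\end{equation}
By \eqref{triangular}, $\tD$ preserves $\Sym$ and acts triangularly on the $m_\mu$, with diagonal entries $E_\mu$. Define the \emph{degree} of a Laurent polynomial to be the largest value of $\sum_i|\nu_i|$ among its exponents $\nu$. Then $\tD$ does not raise degrees on $\Sym$. Recall the denominator $S$ from \eqref{RS}.

\begin{lem}\label{shape}
{\bf (i)} We have $\tD=E_0+\sum_{\gamma\in W\epsilon_1}\tD_\gamma(T^\gamma-1)$ and $\tD_{w\gamma}=w\tD_\gamma$ for $w\in W$.

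{\bf (ii)} The function $N_{\vec\kappa}=S\,\tD_{-\epsilon_1}$ is a Laurent polynomial, and $u_1^{n+1}N_{\vec\kappa}$ has degree at most $n+1$.
\end{lem}

\begin{proof}
{\bf (i)} The $T^\gamma$ restrict to distinct ring homomorphisms $\Sym\to\CC(u)$. By Dedekind's lemma these are linearly independent over $\CC(u)$. Since $w\tD w^{-1}$ and $\tD$ agree on $\Sym$, it follows that $\tD_{w\gamma}=w\tD_\gamma$. If $\tD_\gamma\ne0$, then $w\gamma\le\epsilon_1$ for all $w$, which means that $\sum_i|\gamma_i|\le1$. Finally $\tD1=E_0$.

{\bf (ii)} Write $\bar u_i=u_i+u_i^{-1}$ and $\bar u=\sum_i\bar u_i$. With indeterminates $\zeta,\zeta'$ of degree one, apply $\tD$ to the coefficients of
\[
(\bar u-\zeta')\prod_{i=1}^n(\zeta-\bar u_i)\in\Sym[\zeta,\zeta'].
\]
Afterwards substitute $\zeta=\bar u_1$ and $\zeta'=T^{\epsilon_1}\bar u$. The result is a Laurent polynomial of degree at most $n+1$. The first substitution kills the terms of $\tD$ with $\gamma\ne\pm\epsilon_1$, and the second kills the term with $\gamma=\epsilon_1$. What remains is
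\[
\tD_{-\epsilon_1}\cdot(T^{-\epsilon_1}\bar u_1-T^{\epsilon_1}\bar u_1)(\bar u_1-T^{-\epsilon_1}\bar u_1)\prod_{j=2}^n(\bar u_1-\bar u_j),
\]
and this equals $(Q^{-1}-Q)(1-Q^{-1})\,u_1^{n+1}N_{\vec\kappa}$.
\end{proof}

\begin{prop}\label{koornwinder}
Let $\DD$ be Koornwinder's operator with parameters $t_i=a_iQ^{\ell_i}$ and $t=Q^{\kappa+1}$. Then $\tD=E_0+c\,\DD$ for a constant $c$.
\end{prop}

\begin{proof}
Let $R_{\vec\kappa}$ be the numerator $R$ of \eqref{RS} at these parameters. From \eqref{ground} we get
\[
\frac{T^{-\epsilon_1}\II}{\II}=Q^{-\theta_1}\frac{R_{\vec\kappa}}{R_{\vec0}} .
\]
The coefficient $D_{-\epsilon_1}$ is the same for all $\vec\kappa$, and $\II=1$ for $\vec\kappa=\vec0$. Hence $N_{\vec0}=S\,D_{-\epsilon_1}$ and
\begin{equation}\label{compare}
N_{\vec\kappa}=Q^{-\theta_1}\,\frac{N_{\vec0}}{R_{\vec0}}\,R_{\vec\kappa}.
\end{equation}
By Lemma \ref{shape}{\bf (i)} it suffices to show that $N_{\vec0}/R_{\vec0}$ is constant.

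The left side of \eqref{compare} is a Laurent polynomial. So $N_{\vec0}$ is divisible by the denominator of $R_{\vec\kappa}/R_{\vec0}$ in lowest terms, for every $\vec\kappa$. For $\vec\kappa=(1,0,1)$ and $\vec\kappa=(-1,0,0)$ these denominators are, respectively,
\[
\Bigl(1-\frac{a_1}{u_1}\Bigr)\Bigl(1-\frac{a_4}{u_1}\Bigr)\prod_{j=2}^n\Bigl(1-\frac{Qu_j}{u_1}\Bigr)\Bigl(1-\frac Q{u_1u_j}\Bigr)
\qquad\text{and}\qquad
\Bigl(1-\frac{a_2}{u_1}\Bigr)\Bigl(1-\frac{a_3}{u_1}\Bigr).
\]
There is no further cancellation, because $a_1,a_2<0<a_3,a_4$.

Suppose that $\sigma\ne\pm\tau$. Then the $a_i$ are distinct and the two denominators are coprime. So their product $R_{\vec0}$ divides $N_{\vec0}$. As a Laurent polynomial in $u_1$, the product $u_1^{n+1}R_{\vec0}$ has highest term $u_1^{n+1}$ and lowest term a nonzero multiple of $u_1^{-n-1}$. The degree bound in Lemma \ref{shape}{\bf (ii)} now shows that $N_{\vec0}/R_{\vec0}$ does not involve $u_1$. Applied to the coefficient of $u_1^{n+1}$, the same bound shows that it is constant.

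Since $D_{-\epsilon_1}$ is universal, $N_{\vec0}/R_{\vec0}$ depends continuously on $\sigma$ and $\tau$. It is therefore constant for $\sigma=\pm\tau$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\bf (iii)}]
Let $\nu<\mu$ in $\Lambda^+$. The function $g(s)=Q^s+Q^{-s}$ is increasing and strictly convex for $s>0$. The numbers $d_i=\nu_i+\theta_i+n-i+\frac12$ are positive and decreasing. Convexity and summation by parts give
\[
E_\mu-E_\nu>\sum_{i=1}^ng'(d_i)(\mu_i-\nu_i)\ge0 .
\]
So the constant $c$ in Proposition \ref{koornwinder} is nonzero, and the diagonal entries of $\DD$ at $\mu$ and at $\nu$ differ. By \eqref{triangular} and \eqref{eigen}, $p_\mu$ is the unique eigenfunction of $\DD$ of the form $m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu$. Hence $p_\mu=P_\mu$.
\end{proof}

\end{document}
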